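\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{The generic Torelli theorem for Godeaux surfaces with fundamental group $\bZ/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

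\begin{abstract}
We prove that a general Godeaux surface with fundamental group $\bZ/5$ is determined by the polarized Hodge structure of its universal cover, taken with the action of the covering group. Moreover, every isomorphism of these data comes from an isomorphism of surfaces. The infinitesimal variation of Hodge structure does not determine the surface in this case, and the proof rests on a study of degenerations with trivial monodromy.
\end{abstract}

\maketitle

\section{Introduction}

A surface with $p_g=q=0$ has no periods of its own. When it is not simply connected, one can use the periods of its universal cover instead. For Enriques surfaces this leads to the Torelli theorem of Horikawa \cite{horikawaenriques}. Among surfaces of general type, the natural first case is that of Godeaux: the quotient of a quintic surface by a free action of $\bZ/5$. By Miyaoka \cite{miyaoka} and Reid \cite{reid}, these quotients (with rational double points allowed) are the canonical models of all minimal surfaces of general type with $p_g=0$, $K^2=1$ and torsion group $\bZ/5$. We call such surfaces \emph{$\bZ/5$-Godeaux surfaces}. Their moduli space is irreducible of dimension $8$. The periods of the universal cover determine the surface locally, by Griffiths \cite{griffiths}. In this paper we answer the question, which to our knowledge has remained open, of whether they determine a general surface globally.

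\begin{theorem}\label{mainthm1}
There is a dense Zariski open subset of the moduli space of $\bZ/5$-Godeaux surfaces with the following property. Let $S$ belong to this subset, let $S'$ be any $\bZ/5$-Godeaux surface, and let $X$ and $X'$ be their universal covers. Let
$$\varphi:H^2(X,\bZ)\to H^2(X',\bZ)$$
be a Hodge isometry which sends $K_X$ to $K_{X'}$ and conjugates one covering group to the other. Then $\varphi$ is induced by an isomorphism $X'\to X$. In particular $S\cong S'$, and the period map has degree one onto its image.
\end{theorem}

The generic Torelli theorem for quintic surfaces, due to Donagi \cite{donagi}, gives no information here, since the Godeaux covers have codimension $32$ among quintics. Its method does not apply either. One would have to recover the surface from the linear algebra of its infinitesimal variation of Hodge structure, but for the Godeaux family these data depend on at most seven parameters (Proposition \ref{propivhs}).

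\smallskip

We proceed by specializing to the Fermat quintic. The smooth Godeaux covers are parametrized by an affine open subset $\calA_0$ of $\bC^8$, with the Fermat quintic at the origin $o$. The triples $(F,F',\varphi)$, where $F,F'\in\calA_0$ and $\varphi$ is an equivariant isomorphism between their polarized Hodge structures, form an algebraic variety $\calZ$ (see \S\ref{sectperiod}). The difficulty is that when $F$ tends to $o$, the second surface might degenerate. The following properness statement rules this out.

\begin{theorem}\label{mainthm2}
There is a Zariski open neighborhood $\calA_1\subset\calA_0$ of $o$ such that every irreducible component of $\calZ$ which dominates $\calA_0$ under the first projection is finite over $\calA_1$.
\end{theorem}

Since $\calA_0$ is affine, it is enough to check Theorem \ref{mainthm2} in codimension one. Thus we need no compactification of the moduli space. We only have to consider degenerations which move in a seven-dimensional family and whose limit Hodge structures are those of smooth quintics in $\calA_1$. A computation in the Jacobian ring of the Fermat quintic (section \ref{sectpreliminary}) will show that, for such a degeneration, a single component $Y$ of the semistable limit carries all the holomorphic $2$-forms.

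\smallskip

In section \ref{sectdegenerations} we classify the degenerations with this property by means of the canonical map of $Y$. If the canonical image is a surface and the family has no smooth limit, then the limit Hodge structure contains a primitive Hodge class of square $-2$. Smooth quintics have no such classes. If the canonical image is a curve, then either it lies on an invariant quadric, which is detected by the derivative of the period map, or the periods of $Y$ have too few moduli.

\smallskip

In section \ref{sectfermat} we determine the fiber of $\calZ$ over $o$, using the lines on the Fermat quintic. The two theorems are proved in section \ref{sectproofs}. Section \ref{sectivhs} contains the parameter count for the infinitesimal variation of Hodge structure. We do not prove that the period map is injective at every point.

\smallskip

Proving a Torelli theorem from properness and one special fiber is a classical plan, used for example by Friedman \cite{friedman} for K3 surfaces and by Chakiris \cite{chakiris} for elliptic pencils. Excluding degenerations by finding special Hodge classes in their limits is a technique of Shah \cite{shah} and Laza \cite{laza}. The absence of the analogous classes on smooth cubic fourfolds is due to Voisin \cite{voisincubic}. Our treatment of quintics containing a double quadric uses the construction of Horikawa \cite{horikawaquintic}. Related degenerations of quintics, without a group action, are studied by Rana \cite{rana}. The Fermat hypersurface also serves as a test point in the variational arguments of Cox--Green \cite{coxgreen} and Voisin \cite{voisinschiffer}. The closest earlier Torelli theorems for surfaces of general type that we know are those of Pardini \cite{pardini} for sufficiently ample abelian covers, Bauer--Catanese \cite{bauercatanese} for certain surfaces isogenous to a product (using unramified covers), and Pearlstein--Zhang \cite{pearlsteinzhang} for special Horikawa surfaces. None of them covers the Godeaux family.

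\subsection*{Notations and Conventions}
We work over $\bC$. We put $\zeta=e^{2\pi i/5}$ and let $G=\langle\sigma\rangle\cong\bZ/5$ act on $\bP^3$ by $\sigma^*x_i=\zeta^ix_i$ for $i=1,\dots,4$. Indices of coordinates are read modulo $5$. A polynomial, form or cohomology class has \emph{weight} $w$ if $\sigma^*$ multiplies it by $\zeta^w$. The hyperplane class of a quintic, which is also its canonical class, is denoted by $h$. If $H$ is the second cohomology of a surface, or a pure limit of such, $\Tr(H)$ is the smallest rational Hodge substructure whose complexification contains $H^{2,0}$. We write $\Tr(Y)$ for $\Tr(H^2(Y))$. It is a birational invariant of the smooth projective surface $Y$.

\section{Preliminary results}\label{sectpreliminary}

\subsection{Invariant quintics}
The space $V$ of quintic forms of weight $0$ has as a basis the twelve monomials
$$x_i^5,\qquad m_i=x_i^3x_{3i}x_{4i},\qquad n_i=x_ix_{3i}^2x_{4i}^2\qquad (i=1,\dots,4).$$
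Let $T$ be the span of the $m_i$ and $n_i$, and set
$$\calA=x_1^5+x_2^5+x_3^5+x_4^5+T\cong\bC^8 .$$
We denote by $X_F$ the surface $F=0$ and by $o\in\calA$ the Fermat form. The group $G$ acts freely on $X_F$ for all $F\in\calA$. The canonical model of any $\bZ/5$-Godeaux surface is $X_F/G$ for some $F\in\calA$ such that $X_F$ has at worst rational double points (\cite{miyaoka,reid}).

The locus $\calA_0\subset\calA$ of smooth surfaces is the complement of the discriminant, hence affine. It is preserved by the diagonal group $\mu_5^4$, which commutes with $\sigma$. It is also preserved by the permutations $x_i\mapsto x_{ki}$, $k\in\bF_5^*$, which normalize $G$ and induce all its automorphisms.

\subsection{The period map}\label{sectperiod}
For $F\in\calA_0$ let $R=\bC[x_1,\dots,x_4]/(\partial_1F,\dots,\partial_4F)$ be the Jacobian ring. By \cite{griffiths,carlsongriffiths}, residues give $G$-equivariant isomorphisms
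$$H^{2,0}(X_F)\cong R_1,\qquad H^{1,1}_{\mathrm{prim}}(X_F)\cong R_6 .$$
Up to nonzero constants, the derivative of the period map is the multiplication $R_1\otimes T\to R_6$, and the intersection form is the multiplication $R_6\otimes R_6\to R_{12}\cong\bC$. The invariant quintics in the Jacobian ideal are spanned by the forms $x_i\partial_iF\in 5x_i^5+T$, so $T$ injects into $R_5$. By Macaulay's theorem, \emph{the period map is an immersion on $\calA_0$}. Since $G$ acts freely and $X_F$ has Euler number $55$, the subspace of $H^2(X_F,\bC)$ of any given nonzero weight has dimension $11$.

\begin{definition}
An \emph{equivalence} between $F,F'\in\calA_0$ is a Hodge isometry $\varphi:H^2(X_F,\bZ)\to H^2(X_{F'},\bZ)$ which preserves $h$ and commutes with $\sigma^*$. We denote by $\calZ$ the space of all triples $(F,F',\varphi)$, and by $p,p':\calZ\to\calA_0$ the two projections.
\end{definition}

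The theorem of Cattani--Deligne--Kaplan \cite[Thm. 1.1]{cdk} states that, in a polarized variation of Hodge structure over a smooth algebraic variety, the space of integral Hodge classes of bounded norm is an algebraic variety, finite over the base. Equivalences are Hodge classes of a fixed norm in $\mathrm{Hom}(H^2(X_F),H^2(X_{F'}))$, singled out by locally constant conditions. Hence $\calZ$ is algebraic and finite over $\calA_0\times\calA_0$. Since the period map is an immersion, $p$ is quasi-finite.

\smallskip

The neighborhood in Theorem \ref{mainthm2} is provided by the following lemma.

\begin{lemma}\label{lemmaivhs}
There is a Zariski open neighborhood $\calA_1\subset\calA_0$ of $o$ such that, for every $F\in\calA_1$ and every hyperplane $T'\subset T$, the following holds:
\begin{itemize}
\item[i)] each subspace $x_iT'\subset R_6$ has dimension at least $6$;
\item[ii)] for every $g=\alpha x_1x_4+\beta x_2x_3\neq0$, the bilinear form $(s,s')\mapsto gss'\in R_{12}$ is not identically zero on $T'$.
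\end{itemize}
\end{lemma}
\begin{proof}
It suffices that each map $x_i:T\to R_6$ have rank at least $7$ and that each of the bilinear forms have rank at least $3$ on $T$. These are open conditions on $F$, because $(\alpha:\beta)$ varies in a complete curve. So we only need to check them at $o$.

At $o$, the monomials with all exponents at most $3$ form a basis of $R$. The kernel of $x_i$ on $T$ is $\bC m_i$. The space $R_{12}$ is spanned by $(x_1x_2x_3x_4)^3$. All products $gm_im_j$ vanish, and the products $gm_in_j$ vanish except for
$$gm_2n_1=gm_3n_4=\alpha\,(x_1x_2x_3x_4)^3,\qquad gm_1n_3=gm_4n_2=\beta\,(x_1x_2x_3x_4)^3 .$$
Thus the bilinear form has rank at least $4$.
\end{proof}

\subsection{Roots and lines}
A \emph{root} is an integral class $\delta$ of type $(1,1)$ with $\delta\cdot h=0$ and $\delta^2=-2$.

\begin{lemma}\label{lemmaroots}
Let $X$ be a smooth quintic surface.
\begin{itemize}
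\item[i)] $H^2(X)$ contains no root.
\item[ii)] An integral $(1,1)$-class $\delta$ with $\delta\cdot h=1$ and $\delta^2=-3$ is the class of a line.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\delta$ be a class of either kind, viewed as a line bundle, and suppose that it is not effective. By Riemann--Roch, $h^0(h-\delta)\ge\chi(\delta)=4-\delta\cdot h$. Since $-\delta$ is not effective either, $H^0(h-\delta)$ injects into the space of sections over a smooth plane section. This section is a non-hyperelliptic curve of genus $6$. We obtain on it a line bundle of degree $5$ with four independent sections, or one of degree $4$ with three. Both contradict Clifford's theorem. So $\delta$ is effective, which is impossible in degree $0$ and gives a line in degree $1$.
\end{proof}

\subsection{Degenerations with trivial monodromy}\label{sectlimit}
By a \emph{degeneration} we mean a holomorphic map $t\mapsto F(t)$ from the punctured disk $\Delta^*$ to $\calA_0$ which is meromorphic at $0$ and has trivial monodromy on $H^2$. The variation of Hodge structure then extends over $\Delta$. Its fiber at $0$ is a pure Hodge structure $H_{\lim}$, equipped with the class $h$ and the action of $G$. We use birational terminology for models of the family over the ring $\bC\{t\}$.

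After a base change there is a projective semistable model $f:\calY\to\Delta$ (\cite{kkms}). Let $Y_j$ be the components of its central fiber $\calY_0$. By the Clemens--Schmid sequence (see \cite{morrison}), the natural maps
\begin{equation}\label{eqcs}
H_{\lim}\otimes\bQ\longleftarrow H^2(\calY_0,\bQ)\longrightarrow\bigoplus_j H^2(Y_j,\bQ)
\end{equation}
are morphisms of pure Hodge structures, compatible with the intersection forms, whose kernels and cokernels are of type $(1,1)$. Hence
\begin{equation}\label{eqtr}
\Tr(H_{\lim})\cong\bigoplus_j\Tr(Y_j).
\end{equation}
The extended Hodge bundle $H^{2,0}$ is $f_*\omega_{\calY/\Delta}$ (\cite{steenbrink}), and on $(2,0)$-parts the isomorphism (\ref{eqtr}) is given by restricting relative $2$-forms to the $Y_j$.

The group $G$ acts birationally on the smooth threefold $\calY$, and therefore acts on $f_*\omega_{\calY/\Delta}$. This bundle splits into line bundles of weights $1,\dots,4$. They have generators
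\begin{equation}\label{eqomega}
\omega_i=t^{k_i}\,\mathrm{Res}\,\frac{x_i\Omega}{F(t)}\qquad(k_i\in\bZ),
\end{equation}
where $\Omega$ is the standard generator of $\omega_{\bP^3}(4)$.

\begin{lemma}\label{lemmacomponents}
The group $G$ acts birationally on each $Y_j$ with $p_g(Y_j)>0$. The corresponding summand of $\Tr(H_{\lim})$ is $G$-stable, and its $(2,0)$-part is spanned by some of the $\omega_i$.
\end{lemma}
\begin{proof}
A divisor contracted by a birational self-map of $\calY$ is ruled, since $\calY$ is smooth. So $G$ permutes birationally the components with $p_g>0$. There are at most four of them, hence $G$ preserves each one. The restriction maps to the spaces $H^0(K_{Y_j})$ are therefore equivariant. Thus the $(2,0)$-part of each summand is $G$-stable, and so is the rational Hodge structure that it generates.
\end{proof}

\section{Degenerations of invariant quintics}\label{sectdegenerations}

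In this section we consider a degeneration whose semistable model has a component $Y$ with $p_g(Y)=4$. The forms $\omega_1,\dots,\omega_4$ restrict to a basis of $H^0(K_Y)$. We denote by $\Sigma\subset\bP^3$ the image of the canonical map $(\omega_1:\dots:\omega_4)$ of $Y$. It is an irreducible $G$-invariant curve or surface, not contained in a plane.

\begin{theorem}\label{thmdegenerations}
There is a class $\calJ$ of elliptic surfaces, parametrized by finitely many varieties of dimension at most $6$, with the following property. Assume that $H_{\lim}$ contains no root, that $p_g(Y)=4$, and that $\dim\Tr(Y)\ge32$. Then one of the following holds:
\begin{itemize}
\item[i)] $F(t)$ has a limit in $\calA_0$;
\item[ii)] $\alpha\omega_1\omega_4+\beta\omega_2\omega_3=0$ in $H^0(2K_Y)$ for some $(\alpha,\beta)\ne(0,0)$;
\item[iii)] $\Tr(Y)\cong\Tr(J)$ as rational Hodge structures, for some $J\in\calJ$.
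\end{itemize}
\end{theorem}
\begin{proof}
If $\Sigma$ is a surface, then i) holds by Propositions \ref{propreduced} and \ref{propquadric} below. If $\Sigma$ is a curve, then ii) or iii) holds by Proposition \ref{propcurve}.
\end{proof}

\subsection{Reduction to the limit quintic}
Assume that $\Sigma$ is a surface. We pass to the coordinates $y_i=t^{k_i}x_i$, with $k_i$ as in (\ref{eqomega}). After multiplication by a power of $t$, the equation $F(t)$ becomes a quintic $\Phi(t)\in V$ in the $y_i$ which is holomorphic in $t$ and has $\Phi(0)\neq0$. Let $\calX\subset\bP^3\times\Delta$ be the family that it defines. The birational map $\calY\dashrightarrow\calX$ is given by $(\omega_1:\dots:\omega_4)$. Hence it maps $Y$ onto $\Sigma$, and $\Sigma$ is a component of the quintic $\calX_0$.

We will use the following form of adjunction twice.

\begin{lemma}\label{lemmaadjunction}
Let $N$ be an integral projective Gorenstein surface with $\omega_N$ globally generated. If a resolution $\nu:\widetilde N\to N$ has $p_g(\widetilde N)=h^0(\omega_N)$, then $N$ has at worst rational double points.
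\end{lemma}
\begin{proof}
The inclusion $\nu_*\omega_{\widetilde N}\subset\omega_N$ is an equality on global sections, hence an equality of sheaves. The left side lies in the product of $\omega_N$ with the conductor, so $N$ is normal. The equality then says that the singularities of $N$ are canonical.
\end{proof}

\begin{proposition}\label{propreduced}
If $\Sigma$ has multiplicity one in $\calX_0$, then either $F(t)$ has a limit in $\calA_0$, or $H_{\lim}$ contains a root.
\end{proposition}
\begin{proof}
The local ring of $\calX$ at the generic point of $\Sigma$ is a discrete valuation ring. It is dominated by the local ring of $\calY$ along $Y$, so the two coincide. Thus $Y$ is birational to $\Sigma$. Since $p_g(Y)=4$, the surface $\Sigma$ has degree $5$ and equals $\calX_0$. By Lemma \ref{lemmaadjunction} it has at worst rational double points.

If $\calX_0$ is singular, simultaneous resolution (\cite{artin}) identifies $H_{\lim}$ with the cohomology of its minimal resolution, and an exceptional curve gives a root. Suppose that $\calX_0$ is smooth. As $V$ contains no monomial $y_i^4y_j$ with $j\ne i$, every $y_i^5$ occurs in $\Phi(0)$. It follows that all the $k_i$ are equal. So $\Phi(t)$ and $F(t)$ have the same coefficients, and $F(0)\in\calA_0$.
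\end{proof}

\subsection{The double quadric}
In the remaining case we find a root in the Milnor fiber of a quotient singularity of class T (see \cite{ksb}).

\begin{proposition}\label{propquadric}
If $\Sigma$ is a multiple component of $\calX_0$, then $H_{\lim}$ contains a root.
\end{proposition}
\begin{proof}
We divide the proof into three steps.

\smallskip

\noindent{\bf Step 1 (A new model):} Since $\Sigma$ is not a plane, $\Phi(0)=\ell Q^2$ with $\ell$ linear and $Q$ an irreducible quadric defining $\Sigma$. Both $\ell$ and $Q$ are eigenvectors of $\sigma^*$. So $\ell$ is a multiple of some $y_i$, and $Q$ has weight $2i$, which makes it a combination of $y_i^2$ and $y_{3i}y_{4i}$. After permuting and rescaling the coordinates we may assume
$$\Phi(0)=y_1Q^2,\qquad Q=y_1^2+y_3y_4 .$$
The cubics of weight $3$ are spanned by $y_1Q$, $y_1y_3y_4$ and the space $U=\langle y_2y_3^2,\,y_2^2y_4\rangle$. Let $V'$ be a complement in $V$ to the multiples of $Q$. Then
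$$V=\langle y_1Q^2,\,y_1y_3y_4Q\rangle\oplus QU\oplus V'.$$
The first summand is spanned by $\Phi(0)$ and $y_3\partial_3\Phi(0)$. By the implicit function theorem, we can multiply $\Phi$ and $y_3$ by units of $\bC\{t\}$ so that $\Phi(t)-y_1Q^2$ takes values in $QU\oplus V'$. This difference is not identically zero. We replace $t$ by $t^2$ if necessary. The pull-back of $\calY$ is still smooth at the generic point of $Y$, which is all that we use below. We can now write
$$\Phi(t)=y_1Q^2+t^kQC_t+t^{2k}P_t,$$
where $k\ge1$, the forms $C_t\in U$ and $P_t\in V'$ are holomorphic in $t$, and $(C_0,P_0)\ne(0,0)$. Define $\calX'\subset\bP(1,1,1,1,2)\times\Delta$ by
\begin{equation}\label{eqmodel}
Q=t^kz,\qquad y_1z^2+C_tz+P_t=0 .
\end{equation}
It is isomorphic to $\calX$ over $\Delta^*$.

\smallskip

\noindent{\bf Step 2 (The central fiber):} Over the open set $y_1\neq0$ the projection $\calX'\to\calX$ is finite. There $\calX'_0$ is the double cover of $\Sigma$ given by
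$$w^2=B,\qquad\text{where }\ w=2y_1z+C_0,\quad B=C_0^2-4y_1P_0 .$$
We claim that $Q$ does not divide $B$. Otherwise $C_0$ would lie in the radical ideal $(y_1,Q)=(y_1,y_3y_4)$. This forces $C_0=0$, and then $Q$ divides $P_0$, so $P_0=0$, a contradiction. Hence the double cover is generically \'etale, and $\calX'$ is smooth at its generic points. As in Proposition \ref{propreduced}, $Y$ is birational to a component of the double cover. Since $Y$ is not rational, the cover is irreducible. Thus $Y$ is birational to the integral surface
$$N=\{Q=0,\ w^2=B\}\subset\bP(1,1,1,1,3).$$

The surface $N$ is Gorenstein, and $\omega_N=\calO_N(1)$ is generated by its four sections. By Lemma \ref{lemmaadjunction}, $N$ has at worst rational double points. Let $a$ be the coefficient of $y_2^5$ in $P_0$. At the vertex $(0:1:0:0)$ of $\Sigma$, the function $B$ vanishes and has linear term $-4ay_1$. If $a=0$, then $N$ has embedding dimension $4$ above the vertex, which is impossible. Therefore $a\neq0$.

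In particular, $\calX'_0\cap\{y_1=0\}=\{y_1=y_3y_4=C_0z+P_0=0\}$ is a curve. So $\calX'_0$ is irreducible and birational to $Y$.

\smallskip

\noindent{\bf Step 3 (The root):} The chart $z=1$ of the weighted projective space is $\bC^4/\{\pm1\}$. Near the origin of $\bC^4$, the second equation in (\ref{eqmodel}) can be solved as $y_1=-\psi(t,y_2,y_3,y_4)$, with $\psi$ odd in the $y_i$. So $\calX'$ is locally the quotient by $\pm1$ of the family
$$y_3y_4+\psi^2=t^k .$$
Assign degrees $1,5,5$ to $y_2,y_3,y_4$. At $t=0$ we have $\psi=ay_2^5+$ terms of higher degree. Hence the central fiber of this family has a singularity of type $A_9$. By the equivariant Morse lemma with parameters and the Weierstrass preparation theorem, the family can be written as
\begin{equation}\label{eqa9}
uv=\rho_t(s^2),
\end{equation}
with the involution $(u,v,s)\mapsto(-u,-v,-s)$. Here $\rho_t$ is a monic polynomial of degree $5$ with $\rho_0(s^2)=s^{10}$. For $t\neq0$ the fiber is smooth, so $\rho_t$ has five distinct nonzero roots.

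Fix a small $t\ne0$. Join two roots of $\rho_t$ by a simple arc near the origin which avoids $0$ and the other roots. Its preimage in the $s$-plane consists of two disjoint arcs. Over each of them lies the usual vanishing sphere of (\ref{eqa9}), of self-intersection $-2$. The involution exchanges the two spheres, so each of them embeds in $\calX'_t$. Let $\delta$ be the class of the image. Then $\delta^2=-2$. Also $\delta\cdot h=0$, because the canonical bundle of the fiber of (\ref{eqa9}) is trivial.

It remains to see that $\delta$ has type $(1,1)$ in the limit. The forms $\omega_i$ are regular for $t\neq0$ and at the generic point of the irreducible fiber $\calX'_0$. So they pull back to sections of the relative dualizing sheaf of the normal threefold (\ref{eqa9}). After a base change, these extend to holomorphic relative $2$-forms on a simultaneous minimal resolution. There the vanishing sphere specializes to a combination of exceptional curves, on which a holomorphic $2$-form integrates to zero. Thus $\int_\delta\omega_i\to0$ for every $i$, and $\delta$ is a root of $H_{\lim}$.
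\end{proof}

\subsection{Canonical pencils}

\begin{proposition}\label{propcurve}
Assume that $\Sigma$ is a curve and $\dim\Tr(Y)\ge32$. Then ii) or iii) of Theorem \ref{thmdegenerations} holds, for a class $\calJ$ which is independent of the degeneration.
\end{proposition}
\begin{proof}
We replace $Y$ by its minimal model, on which $G$ acts biregularly. Let $Y\dashrightarrow\Gamma\to\Sigma$ be the Stein factorization of the canonical map, with $\Gamma$ a smooth curve of genus $g$. Let $M$ be the pull-back of $\calO(1)$ to $\Gamma$. Then $h^0(M)=4$, and $G$ acts faithfully on $\Gamma$ and preserves $M$.

If $g=0$, then $\Sigma$ is a twisted cubic. Choose a coordinate $s$ on $\Gamma$ which is an eigenvector of $\sigma^*$. Up to order and scalars, the $\omega_i$ correspond to $1,s,s^2,s^3$. So there is a relation $\omega_i\omega_j=c\,\omega_k\omega_l$ with $\{i,j,k,l\}=\{1,2,3,4\}$ and $c\neq0$. Comparing weights gives $i+j\equiv k+l$, hence $i+j\equiv0 \pmod 5$. This is case ii).

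If $g=1$, then $\deg M=4$ and $\sigma$ is a translation of order $5$. Such a translation cannot preserve $M$, so this case does not occur.

Now let $g\ge2$. By a theorem of Xiao \cite{xiao}, if the canonical system of a surface of general type is composed with a pencil, then the base of the pencil has genus at most $1$. So $Y$ is properly elliptic. By the canonical bundle formula (see \cite[Ch. V]{bhpv}), its elliptic fibration is $\pi:Y\to\Gamma$. Let $q$ be the irregularity of $Y$ and $L=(R^1\pi_*\calO_Y)^\vee$. Then
$$\deg L=\chi(\calO_Y)=5-q,\qquad b_2(Y)=12\chi(\calO_Y)-2+4q=58-8q .$$
Since $b_2(Y)\ge32$, we have $q\le3$. So $\deg L>0$, and consequently $g=q\in\{2,3\}$. A cyclic cover cannot have exactly one branch point. The Riemann--Hurwitz formula then leaves only one possibility: $g=2$, and $\Gamma\to\Gamma/G\cong\bP^1$ has three branch points. In particular $\deg L=3$.

There are finitely many such curves with $G$-action. Since $H^0(K_\Gamma)^G=0$, each carries finitely many $G$-linearized line bundles $L$ of degree $3$. The group $G$ acts on the Jacobian fibration $J\to\Gamma$ of $Y$. So $J$ has Weierstrass coefficients
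$$g_2\in H^0(L^4)^G,\qquad g_3\in H^0(L^6)^G .$$
The invariant sections of a linearized line bundle of degree $e$ on $\Gamma$ are the sections of a line bundle of degree at most $e/5$ on $\bP^1$. These two spaces therefore have dimensions at most $3$ and $4$. Let $\calJ$ be the class of all elliptic surfaces with such Weierstrass data. After dividing by the scaling of $(g_2,g_3)$, it depends on at most $6$ parameters.

Finally, a multisection of $\pi$ defines a dominant rational map $Y\dashrightarrow J$, which induces an injection $\Tr(J)\to\Tr(Y)$. Since $p_g(J)=h^0(K_\Gamma\otimes L)=p_g(Y)$, this is an isomorphism. This is case iii).
\end{proof}

\section{The periods of the Fermat quintic}\label{sectfermat}

We now describe the fiber of $\calZ$ over $o$, to the extent needed for Theorem \ref{mainthm1}.

\begin{proposition}\label{propfermat}
Let $\varphi$ be an equivalence between $o$ and some $F'\in\calA_0$. Then the following holds:
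\begin{itemize}
\item[i)] $F'=o$;
\item[ii)] if there is $\theta\in\mathrm{GL}(T)$ such that $\varphi(xs)=\varphi(x)\theta(s)$ in $R_6$ for all $x\in R_1$ and $s\in T$, then $\varphi$ is induced by an element of $\mu_5^4$.
\end{itemize}
\end{proposition}

The two parts are proved in \S\ref{sectlines} and \S\ref{sectisometry}.

\subsection{The configuration of lines}\label{sectlines}
The Fermat quintic $X_o$ contains exactly $75$ lines (see \cite[Thm. 4.1]{bbs}). They form three families of $25$, one for each partition $ij|kl$ of the indices, cut out by $x_i^5+x_j^5=x_k^5+x_l^5=0$. Put
$$\ell_1=x_1+x_2,\qquad\ell_2=x_3+x_4,\qquad\ell_3=x_1+x_3,\qquad\ell_4=x_2+x_4 .$$
For a linear form $\ell$ and $a\in\bF_5$, write $\ell^{(a)}=(\sigma^*)^a\ell$. The families $12|34$ and $13|24$ consist of the lines
$$L_{ab}=\{\ell_1^{(a)}=\ell_2^{(b)}=0\},\qquad M_{cd}=\{\ell_3^{(c)}=\ell_4^{(d)}=0\}.$$
Let $v=(a,b,c,d)$ and $\lambda=(1,4,3,2)\in\bF_5^4$. Then
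$$\det\big(\ell_1^{(a)},\ell_2^{(b)},\ell_3^{(c)},\ell_4^{(d)}\big)=\zeta^{2\lambda\cdot v}-\zeta^{\lambda\cdot v}.$$
Thus $L_{ab}$ meets $M_{cd}$ if and only if $\lambda\cdot v=0$.

By Lemma \ref{lemmaroots}, $\varphi$ takes the classes of these lines to the classes of distinct lines $L'_{ab}$ and $M'_{cd}$ on $X_{F'}$, with the same incidences. For fixed $a$, the divisor $\sum_bL'_{ab}$ has class $h$, so it is a plane section. The same holds for the sums over $a$, $c$ and $d$. Since $\varphi$ commutes with $\sigma^*$, there are linear forms $\ell'_r=\sum_i e_{r,i}\,x_i$, for $r=1,\dots,4$, such that
$$L'_{ab}=\{\ell_1'^{(a)}=\ell_2'^{(b)}=0\},\qquad M'_{cd}=\{\ell_3'^{(c)}=\ell_4'^{(d)}=0\}.$$
Let $I_r=\{i\mid e_{r,i}\ne0\}\subset\bF_5^*$.

\begin{lemma}\label{lemmasupport}
There is $k\in\bF_5^*$ such that
$$I_1=k\cdot\{1,2\},\qquad I_2=k\cdot\{3,4\},\qquad I_3=k\cdot\{1,3\},\qquad I_4=k\cdot\{2,4\}.$$
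\end{lemma}
\begin{proof}
We regard a permutation $\pi$ of $\{1,2,3,4\}$ as the vector $(\pi_1,\dots,\pi_4)\in\bF_5^4$. We call it \emph{admissible} if $\pi_r\in I_r$ for all $r$. The function
\begin{equation}\label{eqdet}
v\mapsto\det\big(\ell_1'^{(a)},\ell_2'^{(b)},\ell_3'^{(c)},\ell_4'^{(d)}\big)=\sum_\pi\mathrm{sgn}(\pi)\,e_{1,\pi_1}e_{2,\pi_2}e_{3,\pi_3}e_{4,\pi_4}\,\zeta^{\pi\cdot v}
\end{equation}
vanishes exactly on the hyperplane $\lambda^\perp$.

Suppose that two distinct permutations $\pi,\pi'$ define the same character of $\lambda^\perp$, so that $\pi'=\pi+j\lambda$ with $j\neq0$. Every permutation, including $\lambda$, is an isotropic vector of the nondegenerate three-dimensional quadratic space $(1,1,1,1)^\perp\subset\bF_5^4$. It follows that $\pi\cdot\lambda=0$. This space contains no totally isotropic plane, so $\pi$ is a multiple of $\lambda$.

We now restrict (\ref{eqdet}) to $\lambda^\perp$ and use the linear independence of characters. We find that every admissible permutation is one of
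$$\lambda=(1,4,3,2),\quad2\lambda=(2,3,1,4),\quad3\lambda=(3,2,4,1),\quad4\lambda=(4,1,2,3),$$
and that their coefficients in (\ref{eqdet}) add up to zero. The function is not identically zero, so at least two of them are admissible. If $j\lambda$ and $-j\lambda$ were both admissible, then $j\cdot(1,4,2,3)$ would be admissible too, which it is not. Hence there are exactly two admissible permutations, of the form $k\lambda$ and $2k\lambda$.

This shows that each $I_r$ contains the pair given in the statement. The four pairs are the edges of a $4$-cycle. Any three of them form a path through all four vertices, so they have distinct representatives avoiding any prescribed vertex. An additional element in some $I_r$ would therefore produce a third admissible permutation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propfermat} i)]
The $25$ distinct lines $L'_{ab}$ form the reduced complete intersection of the quintics $\prod_a\ell_1'^{(a)}$ and $\prod_b\ell_2'^{(b)}$. So $F'$ is a linear combination of these two products. For $i\ne j$ we have $\prod_a(\alpha x_i+\beta x_j)^{(a)}=\alpha^5x_i^5+\beta^5x_j^5$. By Lemma \ref{lemmasupport}, $F'$ is a combination of the $x_i^5$. Thus $F'=o$.
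\end{proof}

The same argument shows that each $\ell'_r$ is proportional to a form $x_i+\xi x_j$ with $\xi^5=1$.

\subsection{The isometry}\label{sectisometry}
We recall the decomposition of $H^2_{\mathrm{prim}}(X_o,\bC)$ under $\mu_5^4$ (see \cite{shioda}). It is the sum of $52$ one-dimensional eigenspaces $E(\kappa)$, indexed by the vectors $\kappa\in\{1,2,3,4\}^4$ with $\sum\kappa_i\equiv0\pmod 5$. A nonzero monomial $\prod x_i^{\kappa_i-1}$ of $R_1$ or $R_6$ spans $E(\kappa)$. The Galois conjugates of $E(\kappa)$ are the spaces $E(j\kappa)$, $j\in\bF_5^*$.

Let $N_{ij|kl}$ be the span of the primitive parts of the lines in the family $ij|kl$. It is the sum of the $16$ eigenspaces with $\kappa_i+\kappa_j=\kappa_k+\kappa_l=5$. Indeed, these are the only characters common to the primitive cohomology and the permutation representation on the $25$ lines, and on each of them the intersection matrix of the lines has eigenvalue $-5$. The three families together account for $36$ eigenspaces. The other $16$ are the Galois conjugates of the four lines $\bC x_i\subset H^{2,0}$.

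\begin{proof}[Proof of Proposition \ref{propfermat} ii)]
Since $\varphi$ commutes with $\sigma^*$, we have $\varphi(x_i)=\epsilon_ix_i$ for some scalars $\epsilon_i$. So $\theta$ preserves the kernel $\bC m_i$ of $x_i$ on $T$, say $\theta(m_i)=\tau_im_i$. Therefore
\begin{equation}\label{eqeigen}
\varphi(x_jm_i)=\epsilon_j\tau_i\,x_jm_i .
\end{equation}
In particular $\varphi$ preserves $\bC x_3m_1=E(4,1,3,2)$, which lies in $N_{12|34}$ but not in $N_{13|24}$.

Let $k$ be as in Lemma \ref{lemmasupport}. If $k=2$ or $3$, then $\varphi$ maps $N_{12|34}$ to $N_{13|24}$, a contradiction. If $k=4$, then $L'_{ab}=L_{b+a_0,\,a+b_0}$ for some $a_0,b_0$. Multiplying $x_2$ by $\zeta$ shifts the first index of $L_{ab}$, and multiplying $x_4$ by $\zeta$ shifts the second in the same way. So $\varphi$ maps an eigenspace $E(\kappa_1,\kappa_2,\kappa_3,\kappa_4)\subset N_{12|34}$ to $E(\kappa_3,\kappa_4,\kappa_1,\kappa_2)$. This moves $E(4,1,3,2)$, again a contradiction. Hence $k=1$.

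Composing $\varphi$ with an element of $\mu_5^4$ preserves the hypothesis. So we may assume that $\ell'_r$ is proportional to $\ell_r$ for $r=1,2,3$. Since $L'_{00}$ meets $M'_{00}$, the same then holds for $r=4$. Thus $\varphi$ fixes the classes of all the $L_{ab}$ and $M_{cd}$.

By Lemma \ref{lemmaroots}, $\varphi$ permutes the remaining lines $x_1+\xi x_4=x_2+\eta x_3=0$, where $\xi,\eta\in\mu_5$. Such a line meets $L_{ab}$ exactly when $\xi\eta^{-1}=\zeta^{a+b}$, and it meets $M_{cd}$ exactly when $\xi\eta=\zeta^{2c+2d}$. These incidences determine $(\xi,\eta)$. So $\varphi$ fixes the classes of all $75$ lines.

The monomials $x_3m_1$ and $x_4m_1$ span $E(4,1,3,2)$ and $E(4,1,2,3)$, which lie in the span of the lines. By symmetry, so do $x_{3i}m_i$ and $x_{4i}m_i$ for every $i$. Now (\ref{eqeigen}) gives $\epsilon_{3i}\tau_i=\epsilon_{4i}\tau_i=1$ for all $i$. It follows that all the $\epsilon_j$ are equal, and that $\epsilon_j\tau_i=1$ for all $i$ and $j$. Hence $\varphi$ is the identity on $\bC x_2m_1=E(4,2,2,2)$. As $\varphi$ is defined over $\bQ$, it is also the identity on the conjugate space $E(2,1,1,1)=\bC x_1$. So every $\epsilon_j$ equals $1$, and $\varphi$ is the identity on all $52$ eigenspaces. It also fixes $h$, so $\varphi=\mathrm{id}$.
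\end{proof}

\section{Proof of the main results}\label{sectproofs}

\subsection{Proof of Theorem \ref{mainthm2}}
Let $\calA_1$ be as in Lemma \ref{lemmaivhs}, and let $Z$ be a component of $\calZ$ which dominates $\calA_0$ under $p$. Since $p$ is quasi-finite, $\bC(Z)$ is a finite extension of $\bC(\calA)$. Let $p:Z_1\to\calA_1$ be the normalization of $\calA_1$ in $\bC(Z)$. We will show that the rational map $p':Z_1\dashrightarrow\calA_0$ is a morphism.

This suffices. Indeed, $Z$ is finite over $\calA_0\times\calA_0$ and $Z_1$ is normal, so we then get a dominant morphism $Z_1\to Z\cap p^{-1}(\calA_1)$. As $Z_1$ is finite over $\calA_1$, this morphism is surjective and its target is finite over $\calA_1$.

Since $Z_1$ is normal and $\calA_0$ is affine, we need only show that the pull-backs under $p'$ of regular functions on $\calA_0$ have no pole along any prime divisor $D\subset Z_1$. We apply semistable reduction to the family $X_{p'}$ over the discrete valuation ring $\calO_{Z_1,D}$, and spread out. After a further finite extension and shrinking, we obtain:
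\begin{itemize}
\item[-] a smooth variety $\calB$ with a dominant quasi-finite map to $Z_1$, and a smooth prime divisor $E\subset\calB$ dominating $D$, such that $\calB\setminus E$ maps to $Z$;
\item[-] a projective family over $\calB$, with smooth total space, which extends $X_{p'}$ from $\calB\setminus E$. The preimage of $E$ is a reduced simple normal crossing divisor, and its strata are smooth over $E$ with connected fibers.
\end{itemize}
On $\calB\setminus E$, the equivalences $\varphi$ identify the variations of Hodge structure of $X_p$ and $X_{p'}$. The family $X_p$ is smooth over all of $\calB$. So a disk transversal to $E$ at a point $e$ gives a degeneration in the sense of \S\ref{sectlimit}, together with a semistable model, and
$$H_{\lim}\cong H^2(X_F),\qquad F=p(e)\in\calA_1,$$
compatibly with $h$ and $\sigma^*$. By Lemma \ref{lemmaroots}, $H_{\lim}$ contains no root.

The maps (\ref{eqcs}) are flat as $e$ varies in $E$. Take $e$ very general. Then (\ref{eqtr}) is the fiber at $e$ of an isomorphism of polarized variations of Hodge structure over $E$. Moreover, $T'=p_*(T_eE)$ is a hyperplane of $T$.

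Let $Y_j$ be a component with $p_g(Y_j)>0$. By Lemma \ref{lemmacomponents}, $\Tr(Y_j)$ corresponds to a $G$-stable subspace of $H^2(X_F,\bQ)$ whose $(2,0)$-part contains some $x_i$. It is the fiber of a subvariation, so its $(1,1)$-part contains $x_iT'$. By Lemma \ref{lemmaivhs} i), its part of weight $i$ has dimension at least $7$. By Galois conjugation, the same is true for every nonzero weight. These weight spaces of $H^2(X_F,\bC)$ have dimension $11$, so there is only one such component $Y$. It has $p_g(Y)=4$. Each nonzero weight space of $\Tr(Y)\otimes\bC$ now also contains a class of type $(0,2)$. Hence $\dim\Tr(Y)\ge32$, and Theorem \ref{thmdegenerations} applies.

Suppose that case ii) holds. For $s,s'\in T_eE$, let $\xi_s,\xi_{s'}\in H^1(T_Y)$ be the Kodaira--Spencer classes. Up to a universal constant, the intersection number of the contractions $\xi_s\omega_i$ and $\xi_{s'}\omega_j$ is the Serre pairing of $\xi_s\wedge\xi_{s'}\in H^2(-K_Y)$ with $\omega_i\omega_j\in H^0(2K_Y)$. Thus
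$$\alpha\,(\xi_s\omega_1)\cdot(\xi_{s'}\omega_4)+\beta\,(\xi_s\omega_2)\cdot(\xi_{s'}\omega_3)=0\qquad\text{for all }s,s'.$$
In $H^2(X_F)$ each $\omega_i$ is a nonzero multiple of $x_i$. This contradicts Lemma \ref{lemmaivhs} ii).

In case iii), there is a rational linear map $H^2(J,\bQ)\to H^2(X_F,\bQ)$ which carries $H^{2,0}(J)$ onto $H^{2,0}(X_F)$. Stratify the parameter spaces of $\calJ$ so that the surfaces $J$ vary in smooth families. Locally there are countably many rational linear maps. For each of them, the pairs $(J,F)$ satisfying this condition form an analytic set. Its fibers over the parameter space of $J$ are discrete, because the period map of $\calA_0$ is an immersion. So the corresponding points $F$ lie in a countable union of submanifolds of dimension at most $6$. Since $p(E)$ has dimension $7$, this case is excluded for very general $e$.

We are left with case i): along a disk transversal to $E$ at a very general point, $p'$ has a limit in $\calA_0$. So the pull-back of a regular function on $\calA_0$ has no pole along $E$, and hence none along $D$. \qed

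\subsection{Proof of Theorem \ref{mainthm1}}
Each $\gamma\in\mu_5^4$ defines a closed eight-dimensional subvariety
$$Z_\gamma=\{(F,\gamma^*F,\gamma^*)\mid F\in\calA_0\}\subset\calZ .$$
We first show that every component $Z$ of $\calZ$ which dominates $\calA_0$ under $p$ is one of these.

Let $Z_1$ be as above. It is finite over $\calA_1$ and maps onto it, so there is $z\in Z_1$ with $p(z)=o$. By Proposition \ref{propfermat} i), $p'(z)=o$. Let $\varphi_z$ be the corresponding isometry of $H^2(X_o,\bZ)$. Let $\calP$ be the local period map of $\calA_0$ at $o$, marked by $H^2(X_o,\bZ)$. It is an embedding of germs, and near $z$ we have
$$\calP\circ p'=\varphi_z\circ\calP\circ p .$$
The map $p$ is open, being finite and dominant with smooth target. So $\varphi_z$ preserves the image of the germ $\calP$. The derivative of the induced automorphism of $(\calA_0,o)$ is a map $\theta$ as in Proposition \ref{propfermat} ii). Hence $\varphi_z=\gamma^*$ for some $\gamma\in\mu_5^4$. It follows that $p'=\gamma^*\circ p$ and $\varphi=\gamma^*$ near $z$. Since $Z$ is irreducible, $Z=Z_\gamma$.

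The variety $\calZ$ has finitely many other components, and their images under $p$ lie in a proper closed subset of $\calA_0$. The image of the complement of this subset contains a dense Zariski open subset of the moduli space. Let $F$ lie in this complement, let $X=X_F$, and let $X'$ and $\varphi$ be as in the theorem. By Lemma \ref{lemmaroots}, $H^2(X)$ has no root, so $X'$ contains no $(-2)$-curve. Thus $X'=X_{F'}$ with $F'\in\calA_0$. After applying a permutation $x_i\mapsto x_{ki}$ to $F'$, we may assume that $\varphi$ commutes with $\sigma^*$. Then $(F,F',\varphi)$ is a point of $\calZ$, and so it lies on some $Z_\gamma$. Therefore $\varphi$ is induced by $\gamma$, which commutes with $G$ and descends to an isomorphism $S'\cong S$. \qed

\section{The infinitesimal variation of Hodge structure}\label{sectivhs}

We end by justifying the claim, made in the introduction, that the variational method is not available for this family. By the infinitesimal variation of Hodge structure at $F\in\calA_0$ we mean the $G$-modules $T$, $R_1$ and $R_6$, together with the multiplication $R_1\otimes T\to R_6$ and the intersection form on $R_6$.

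\begin{proposition}\label{propivhs}
Through a general point of $\calA_0$ there passes a curve along which the isomorphism class of the infinitesimal variation of Hodge structure is constant.
\end{proposition}
\begin{proof}
For $F=o+cm_4$ we have $x_2m_2=-\frac c5\,x_1^2x_3x_4^3$ in $R_6$. For small $c\neq0$, this is independent of the products of $x_2$ with the other seven basis monomials of $T$. By symmetry, all four maps $x_i:T\to R_6$ are injective for general $F$.

Let $H_i\subset R_6$ be the part of weight $i\ne0$. The intersection form makes $H_i$ dual to $H_{-i}$. By linear algebra, a pair of injections $T\to H_i$ and $T\to H_i^*$ is determined up to $\mathrm{GL}(H_i)$ by the bilinear form that it induces on $T$. So the infinitesimal variation is determined by the two symmetric forms
$$q_1(s,s')=x_1x_4ss',\qquad q_2(s,s')=x_2x_3ss',$$
each taken up to a scalar. By the proof of Lemma \ref{lemmaivhs}, the general member of the pencil that they span is nondegenerate. By the classification of pencils of quadrics, the pair is then determined, up to finitely many possibilities, by the eight roots of $\det(\alpha q_1+\beta q_2)$ in $\bP^1$ modulo the action of $\bC^*$. These depend on at most seven parameters, while $\dim\calA_0=8$.
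\end{proof}

\begin{thebibliography}{99}

\bibitem{artin}
M.~Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra \textbf{29} (1974), 330--348.

\bibitem{bhpv}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven, \emph{Compact complex surfaces}, second ed., Springer-Verlag, Berlin, 2004.

\bibitem{bauercatanese}
I.~Bauer and F.~Catanese, \emph{Symmetry and variation of Hodge structures}, Asian J. Math. \textbf{8} (2004), 363--390.

\bibitem{bbs}
C.~B\"ohning, H.-C. Graf von Bothmer, and P.~Sosna, \emph{On the derived category of the classical Godeaux surface}, Adv. Math. \textbf{243} (2013), 203--231.

\bibitem{carlsongriffiths}
J.~Carlson and P.~Griffiths, \emph{Infinitesimal variations of Hodge structure and the global Torelli problem}, Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers, Sijthoff \& Noordhoff, 1980, pp.~51--76.

\bibitem{cdk}
E.~Cattani, P.~Deligne, and A.~Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. \textbf{8} (1995), 483--506.

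\bibitem{chakiris}
K.~Chakiris, \emph{The Torelli problem for elliptic pencils}, Topics in transcendental algebraic geometry, Ann. of Math. Stud., vol.~106, Princeton Univ. Press, 1984.

\bibitem{coxgreen}
D.~Cox and M.~Green, \emph{Polynomial structures and generic Torelli for projective hypersurfaces}, Compositio Math. \textbf{73} (1990), 121--124.

\bibitem{donagi}
R.~Donagi, \emph{Generic Torelli for projective hypersurfaces}, Compositio Math. \textbf{50} (1983), 325--353.

\bibitem{friedman}
R.~Friedman, \emph{A new proof of the global Torelli theorem for $K3$ surfaces}, Ann. of Math. (2) \textbf{120} (1984), 237--269.

\bibitem{griffiths}
P.~Griffiths, \emph{On the periods of certain rational integrals. I, II}, Ann. of Math. (2) \textbf{90} (1969), 460--541.

\bibitem{horikawaquintic}
E.~Horikawa, \emph{On deformations of quintic surfaces}, Invent. Math. \textbf{31} (1975), 43--85.

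\bibitem{horikawaenriques}
E.~Horikawa, \emph{On the periods of Enriques surfaces. I}, Math. Ann. \textbf{234} (1978), 73--88.

\bibitem{kkms}
G.~Kempf, F.~Knudsen, D.~Mumford, and B.~Saint-Donat, \emph{Toroidal embeddings. I}, Lecture Notes in Math., vol.~339, Springer-Verlag, Berlin, 1973.

\bibitem{ksb}
J.~Koll\'ar and N.~I. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. \textbf{91} (1988), 299--338.

\bibitem{laza}
R.~Laza, \emph{The moduli space of cubic fourfolds via the period map}, Ann. of Math. (2) \textbf{172} (2010), 673--711.

\bibitem{miyaoka}
Y.~Miyaoka, \emph{Tricanonical maps of numerical Godeaux surfaces}, Invent. Math. \textbf{34} (1976), 99--111.

\bibitem{morrison}
D.~R. Morrison, \emph{The Clemens--Schmid exact sequence and applications}, Topics in transcendental algebraic geometry, Ann. of Math. Stud., vol.~106, Princeton Univ. Press, 1984, pp.~101--119.

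\bibitem{pardini}
R.~Pardini, \emph{On the period map for abelian covers of algebraic varieties}, arXiv:alg-geom/9606002.

\bibitem{pearlsteinzhang}
G.~Pearlstein and Z.~Zhang, \emph{A generic global Torelli theorem for certain Horikawa surfaces}, Algebr. Geom. \textbf{6} (2019), 132--147.

\bibitem{rana}
J.~Rana, \emph{A boundary divisor in the moduli space of stable quintic surfaces}, arXiv:1407.7148.

\bibitem{reid}
M.~Reid, \emph{Surfaces with $p_g=0$, $K^2=1$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{25} (1978), 75--92.

\bibitem{shah}
J.~Shah, \emph{A complete moduli space for $K3$ surfaces of degree $2$}, Ann. of Math. (2) \textbf{112} (1980), 485--510.

\bibitem{shioda}
T.~Shioda, \emph{The Hodge conjecture for Fermat varieties}, Math. Ann. \textbf{245} (1979), 175--184.

\bibitem{steenbrink}
J.~H.~M. Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. \textbf{31} (1976), 229--257.

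\bibitem{voisincubic}
C.~Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\bP^5$}, Invent. Math. \textbf{86} (1986), 577--601.

\bibitem{voisinschiffer}
C.~Voisin, \emph{Schiffer variations and the generic Torelli theorem for hypersurfaces}, Compos. Math. \textbf{158} (2022), 89--122.

\bibitem{xiao}
G.~Xiao, \emph{L'irr\'egularit\'e des surfaces de type g\'en\'eral dont le syst\`eme canonique est compos\'e d'un pinceau}, Compositio Math. \textbf{56} (1985), 251--257.

\end{thebibliography}
\end{document}
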